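\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On duality for outer automorphism groups of virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finitely generated virtually free group $G$ we determine the degrees in which $\Out(G)$ has cohomology with coefficients in its group algebra. It follows that $\Out(G)$ is a virtual duality group if and only if there is no finite subgroup $K$ for which $N_G(K)/K$ is a free product of two or more non-trivial finite groups and a non-trivial free group.
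\end{abstract}

\maketitle

\section*{Introduction}

A group $\Gamma$ of type $FP$ is a {\em duality group} in the sense of Bieri and Eckmann \cite{BE} when $H^*(\Gamma;\Z\Gamma)$ is torsion-free and lives in a single degree. Borel and Serre \cite{BS} proved that arithmetic groups are virtual duality groups, Harer \cite{Ha} did the same for mapping class groups, and Bestvina and Feighn \cite{BF} for $\Out(F_n)$. Bux, Smillie and Vogtmann \cite{BSV} later found a much shorter proof of the last result. They order the roses of Outer space lexicographically by the lengths of all conjugacy classes, and then analyze ascending links by an induction which discards the petals one at a time, heaviest first.

Among the closest relatives of $\Out(F_n)$ are the groups $\Out(G)$ with $G$ finitely generated and virtually free. By work of McCool \cite{Mc} and of Krsti\'c and Vogtmann \cite{KV} these have finite index subgroups with finite classifying spaces, so one can ask which of them are virtual duality groups. Lyman \cite{Ly} studied this question for free products $G=A_1*\dots*A_k*F_n$ with the $A_i$ finite and non-trivial. For $(k,n)=(2,1)$ the group $\Out(G)$ has virtual cohomological dimension two and infinitely many ends, so duality fails. Lyman showed that all other examples of dimension at least two have one end, which gives duality for $(k,n)=(4,0)$ and $(1,2)$. As far as we know, no case with $k\geq1$ and dimension at least three has been decided.

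In this paper we answer the question for all virtually free groups. For the free products above, $\Out(G)$ is a virtual duality group if and only if $k\leq 1$ or $n=0$. In the remaining cases it has cohomology in exactly two degrees, $2n+k-3$ and $2n+k-2$ (Theorem~\ref{thm:free}). These free products turn out to be the only source of failure. For general $G$ let $\delta$ be the number of conjugacy classes of finite subgroups $K$ such that $N_G(K)/K$ is a free product as above with $k\geq2$ and $n\geq1$. We prove that for every field $\kk$ the group $H^i(\Out(G);\kk\Out(G))$ is non-zero precisely when $\vcd\Out(G)-\delta\leq i\leq\vcd\Out(G)$, so that $\Out(G)$ is a virtual duality group if and only if $\delta=0$ (Theorem~\ref{thm:main}). The proof requires us to allow infinite factors $A_i$ as well. That case includes the theorem of Brady, McCammond, Meier and Miller on pure symmetric automorphisms \cite{BMMM} and the groups of \cite[Question~3.3]{Wa}.

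The Morse function and the induction on petals come from \cite{BSV}. We apply them to a complex larger than the usual spine, in which the factors $A_i$ are allowed to collide. This complex is not locally finite, but its cells with infinite vertex groups contribute only in high degrees.

\section{Background: duality groups and splittings}\label{sec:background}

All virtually free groups in this paper are finitely generated, and they may be finite. Throughout, $\kk$ is an arbitrary field.

\subsection{Cohomology with group algebra coefficients}

We say that a group $\Gamma$ has {\em range} $[a,b]$ if it is of type $FP_\infty$ and, for every $\kk$, we have $H^i(\Gamma;\kk\Gamma)\neq0$ exactly when $a\leq i\leq b$. If $a=b$ we call $\Gamma$ {\em pure of degree} $a$. Finite groups are pure of degree $0$, and infinite virtually free groups are pure of degree $1$.

For $\Gamma'\leq\Gamma$, restriction and the projection $\kk\Gamma\to\kk\Gamma'$ give a map
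\begin{equation}\label{eq:res}
H^*(\Gamma;\kk\Gamma)\longrightarrow H^*(\Gamma';\kk\Gamma').
\end{equation}
By Shapiro's lemma this is an isomorphism when the index is finite, so the range is a commensurability invariant.

\begin{lemma}\label{lem:ext}
Let $1\to N\to E\to Q\to1$ be exact, where $N$ has range $[a,b]$.
\begin{enumerate}
\item If $Q$ has range $[a',b']$ with $b'-a'\leq1$, then $E$ has range $[a+a',b+b']$.
\item If $a=b$, then $Q$ has range $[a',b']$ if and only if $E$ has range $[a+a',a+b']$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $N$ is of type $FP_\infty$, the group $E$ is of type $FP_\infty$ if and only if $Q$ is \cite[Proposition~2.7]{Bi}. The $Q$-module $H^q(N;\kk E)$ is induced from the vector space $H^q(N;\kk N)$, so the Lyndon--Hochschild--Serre spectral sequence has $E_2^{pq}=H^p(Q;\kk Q)\otimes H^q(N;\kk N)$. This occupies at most two adjacent columns in case (1) and a single row in case (2), so it degenerates.
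\end{proof}

\begin{lemma}\label{lem:duality}
If $\Gamma$ is virtually of type $FP$ and has range $[a,b]$, then $\vcd\Gamma=b$, and $\Gamma$ is a virtual duality group if and only if $a=b$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is of type $FP$. Put $H^i=H^i(\Gamma;\Z\Gamma)$. There are exact sequences
\[0\to H^i\otimes\kk\to H^i(\Gamma;\kk\Gamma)\to\operatorname{Tor}(H^{i+1},\kk)\to0.\]
For $c=\operatorname{cd}\Gamma$ the $\Z\Gamma$-module $H^c$ is non-zero and finitely generated, so it has a simple quotient, and $H^c\otimes\kk\neq0$ for some prime field. Hence $c=b$. If $a=b$, the sequences show that $H^i$ is torsion-free for $i\leq b$ and is a torsion group for $i<b$, so $\Gamma$ is a duality group. The converse is immediate from the same sequences.
\end{proof}

\subsection{Splittings}

Until Section~\ref{sec:vfree} we fix a free product
\[F=A_1*\dots*A_k*F_n,\qquad k+n\geq2,\]
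whose {\em factors} $A_i$ are non-trivial virtually free groups. We write $\Aut(F;\cA^t)$ for the group of automorphisms which restrict to a conjugation on each $A_i$, and $\Out(F;\cA^t)$ for its image in $\Out(F)$.

A {\em splitting} is a minimal non-trivial action of $F$ on a simplicial tree with trivial edge stabilizers, in which each $A_i$ fixes a vertex and each vertex with trivial stabilizer has valence at least three. Unless we mention the tree, the vertices and edges of a splitting are those of the quotient graph. Each edge determines a one-edge splitting by collapsing the other edges. As usual we identify a splitting with the set of these, so that $S\subseteq S'$ means that $S'$ collapses to $S$.

The graph of a splitting has rank at most $n$, and we call the splitting {\em full} if the rank is $n$. In that case each vertex group $B_v$ is a free product of conjugates of some number $m_v\geq 0$ of the factors. The half-edges at $v$ are its {\em legs}, and $d_v$ is their number. Then
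\begin{equation}\label{eq:euler}
\sum_v m_v=k,\qquad \sum_v(d_v-2)=2n-2.
\end{equation}
We call $v$ {\em finite} or {\em infinite} according to the order of $B_v$. A finite vertex carries either the trivial group or a single finite factor.

Let $R$ be full. A {\em blowup} at a vertex $v$ of $R$ is a set $\tau$ of new edges such that $R\cup\tau$ is a splitting in which $\tau$ collapses to $v$. Equivalently, it is a $B_v$-tree together with an attaching point for one lift of each leg, subject to the conditions in the definition of a splitting. The edges of $\tau$ form a tree, so each of them separates the legs and factors at $v$ into two sides. Following \cite{CV,KV} we call them {\em ideal edges} at $v$. Blowups at different vertices are independent, and every splitting containing $R$ is obtained by blowing up its vertices.

The {\em spine} $\cL$ is the poset of full splittings with all $m_v\leq1$. It is contractible by \cite{CV} and \cite{GL1}; see \cite[Theorem~6.1]{GL2} for arbitrary factors.

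\subsection{Stabilizers}

There are finitely many $\Out(F;\cA^t)$-orbits of full splittings. By \cite[Section~5]{GL1} (see also \cite{Le}), the subgroup which fixes a full splitting $S$ and acts trivially on its graph is
\begin{equation}\label{eq:stab}
\prod_v M_v,\qquad M_v= B_v^{\,d_v-1}\rtimes\Aut(B_v;\cA^t).
\end{equation}
Here $M_v$ consists of the automorphisms supported at $v$. As a subgroup of $\Out(F)$ it does not change when other vertices are blown up.

Since $F$ is virtually free, $\Out(F)$ has a finite index subgroup of finite cohomological dimension \cite{Mc,KV}. We fix a torsion-free subgroup $\Gamma$ of finite index in $\Out(F;\cA^t)$ which acts trivially on $H_1(F_n;\Z/3)$, where $F_n$ is regarded as a quotient of $F$. An element of $\Gamma$ fixing a full splitting $S$ acts trivially on the homology of the graph and fixes all vertices of valence at most two, so it acts trivially on the graph. Thus the stabilizer $\Gamma_S$ has finite index in \eqref{eq:stab}, and $S\subseteq S'$ implies $\Gamma_{S'}\leq\Gamma_S$.

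\section{Free products and enlargements of the spine}\label{sec:enlarge}

Let $\nu$ be the number of factors for which $A_i/Z(A_i)$ is infinite, and put
\[D=2n+k-2+\nu.\]
Our goal in this section and the next two is the following.

\begin{theorem}\label{thm:free}
\begin{enumerate}
\item If $n=0$ or some $A_i$ is infinite, then $\Out(F;\cA^t)$ is pure of degree $D$.
\item If $n\geq1$ and all $A_i$ are finite, then $\Out(F;\cA^t)$ is pure of degree $D-1$ for $k\leq1$, and has range $[D-1,D]$ for $k\geq2$.
\end{enumerate}
\end{theorem}

When all $A_i$ are finite, $\nu=0$ and $\Out(F;\cA^t)$ has finite index in $\Out(F)$.

\subsection{Contractible complexes}

\begin{lemma}\label{lem:contract}
Let $U$ be a poset of full splittings which contains $\cL$. Then $U$ is contractible.
\end{lemma}

\begin{proof}
By Quillen's fiber lemma \cite{Q} it is enough to show that $\{S'\in\cL: S'\supseteq S\}$ is contractible for each $S\in U$. This poset is the product over the vertices of $S$ of the posets $\cL(B_v,d_v)$ of blowups which put the factors of $B_v$ at distinct vertices. If $m_v\leq1$ the empty blowup is a least element.

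Suppose $B=B_v$ has at least two factors. Then $\cL(B,0)$ is the spine for $B$, and we induct on $d$. Forgetting the last leg, and suppressing a trivial bivalent vertex if one appears, is a poset map $\pi\colon\cL(B,d)\to\cL(B,d-1)$. Fix $\tau\in\cL(B,d-1)$. If $\pi(\tau')\supseteq\tau$, collapse the edges of $\tau'$ which become edges of $\pi(\tau')-\tau$. This is a decreasing poset map, so it gives a deformation retraction of $\{\tau':\pi(\tau')\supseteq\tau\}$ to $\pi^{-1}(\tau)$. An element of $\pi^{-1}(\tau)$ is given by attaching the new leg to the $B$-tree of $\tau$ at a vertex, at the midpoint of an edge, or at the midpoint of a lift of an old leg. So $\pi^{-1}(\tau)$ is a tree, and $\pi$ is a homotopy equivalence.
\end{proof}

\subsection{The spectral sequence}

We will use contractible cocompact $\Gamma$-complexes in which each cell $\sigma$ has stabilizer $\Gamma_{S(\sigma)}$ for a full splitting $S(\sigma)$, and is fixed pointwise by it. The first example is $\cL$. There the stabilizers are of type $FP_\infty$ by \eqref{eq:stab}, so $\Gamma$ is of type $FP$ \cite{Br2}. Applying this to the vertex groups, we see that every $\Gamma_S$ is of type $FP$.

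Put $\cH^q(S)=H^q(\Gamma_S;\kk\Gamma_S)$. Decomposing $\kk\Gamma$ into cosets identifies $H^q(\Gamma_S;\kk\Gamma)$ with the direct sum of $\cH^q$ over the orbit of $S$. The equivariant cohomology spectral sequence \cite[VII.7]{Br} therefore takes the form
\begin{equation}\label{eq:ss}
E_1^{pq}=\bigoplus_{\dim\sigma=p}\cH^q(S(\sigma))\ \Longrightarrow\ H^{p+q}(\Gamma;\kk\Gamma).
\end{equation}
The sum is over all $p$-cells, and $d_1$ is the cellular coboundary combined with the maps \eqref{eq:res}.

\begin{lemma}\label{lem:stab}
Let $S$ be full, and suppose Theorem~\ref{thm:free} holds for each $B_v$ with $m_v\geq2$. Then $\Gamma_S$ is pure of degree
\[q(S)=\nu+\sum_{v\text{ infinite}}(d_v+m_v-2).\]
\end{lemma}

\begin{proof}
If $v$ is finite then so is $M_v$. Let $v$ be infinite, and let $\nu_v$ be the contribution of its factors to $\nu$. If $m_v=1$ then $\Aut(B_v;\cA^t)=B_v/Z(B_v)$ is pure of degree $\nu_v$. If $m_v\geq2$ it has normal subgroup $B_v$ with quotient $\Out(B_v;\cA^t)$, so it is pure of degree $m_v-1+\nu_v$. In both cases $M_v$ is pure of degree $d_v+m_v-2+\nu_v$ by Lemma~\ref{lem:ext}.
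\end{proof}

\begin{lemma}\label{lem:top}
The groups $H^i(\Gamma;\kk\Gamma)$ are not all zero. If $k\geq1$ they vanish for $i>D$. If $k\geq2$ and all $A_i$ are finite, then $H^D(\Gamma;\kk\Gamma)\neq0$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is of type $FP$, the largest $i$ with $H^i(\Gamma;\kk\Gamma)\neq0$ exists and equals $\operatorname{cd}_\kk\Gamma$.

Let $k\geq1$. A simplex of $\cL$ with largest vertex $S$ has dimension $p$ at most the number of vertices of $S$ with trivial group. These have $d_v\geq3$, so \eqref{eq:euler} gives $p+\sum_{m_v=1}(d_v-1)\leq2n+k-2$. Hence $p+q(S)\leq D$, and \eqref{eq:ss} proves the second statement.

For the third, choose $g\in A_1*A_2$ of infinite order. Consider the automorphisms which fix $A_1*A_2$, conjugate each other factor by a power of $g$, and multiply each basis element of $F_n$ by powers of $g$ on the left and right. They give a free abelian subgroup of $\Out(F;\cA^t)$ of rank $k-2+2n=D$, so $\operatorname{cd}_\kk\Gamma\geq D$.
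\end{proof}

\subsection{The case $n=0$}

Here no Morse theory is needed.

\begin{proposition}\label{prop:nzero}
Theorem~\ref{thm:free} holds when $n=0$.
\end{proposition}

\begin{proof}
We induct on $k$. The poset of splittings in which $A_1$ and $A_2$ lie at different vertices is contractible by Lemma~\ref{lem:contract}. Keeping only the edges which separate $A_1$ from $A_2$ is a decreasing poset map. So the simplicial complex whose simplices are the splittings with all edges separating $A_1$ from $A_2$ is contractible.

A $p$-simplex $S$ is a path with $p+2$ vertices, each with $1\leq m_v<k$, so Lemma~\ref{lem:stab} applies. Each vertex contributes at least $m_v-1$ to $q(S)-\nu$; for a finite vertex this holds because $m_v=1$. Hence $p+q(S)\geq k-2+\nu=D$. By \eqref{eq:ss} there is no cohomology below degree $D$, and Lemma~\ref{lem:top} finishes the proof.
\end{proof}

In particular Lemma~\ref{lem:stab} now applies to all full splittings, for every $n$.

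\section{The Morse function and ascending edges}\label{sec:morse}

From now on $n\geq1$. In this section we reduce Theorem~\ref{thm:free} to a statement about blowups of a single vertex.

\subsection{The Morse function}

List the conjugacy classes of $F$ as $w_1,w_2,\dots$. For a splitting $S$ let $\ell_S$ be the translation length function of its tree, with all edges of length one. As in \cite{BSV}, define the {\em weight}
\[|S|=(\ell_S(w_1),\ell_S(w_2),\dots)\in\Z^{\mathbb N},\]
where $\Z^{\mathbb N}$ is ordered lexicographically. Every edge $e$ has a weight $|e|$, and $|S|=\sum_{e\in S}|e|$. The weight $|x|$ of a leg $x$ is that of the edge containing it.

Infinitely many splittings can agree in any given finite set of coordinates, so the next lemma needs a different proof from its counterpart for Outer space.

\begin{lemma}\label{lem:well}
Distinct splittings have distinct weights, and the set of weights is well-ordered.
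\end{lemma}

\begin{proof}
The first statement is \cite[Theorem~3.7]{CM}. Suppose $|S_1|>|S_2|>\cdots$, with trees $T_j$ and length functions $\ell_j$. Each coordinate is eventually constant, so $\ell_j(w)$ is bounded for each $w$.

Take a basis of $F_n$ together with one non-trivial element of each $A_i$. For two of these elements $g,h$, the distance between their axes or fixed points in $T_j$ is at most $\ell_j(gh)/2$. So some vertex of $T_j$ is within a bounded distance of all of these sets, and a non-trivial element of $A_i$ has the same unique fixed point as $A_i$. This gives uniformly Lipschitz equivariant maps to the $T_j$ from a fixed Bass--Serre tree of $F=A_1*\dots*A_k*F_n$, taking vertices to vertices. After passing to a subsequence, collapsing and subdividing, we have a cocompact $F$-tree $T$ and equivariant maps $f_j\colon T\to T_j$ taking edges to edges.

Choose such a tree $T$ and subsequence so that $T$ has as few orbits of edges as possible. Two distinct edges identified by some $f_j$ lie in different orbits, because $T_j$ has trivial edge stabilizers. So if two adjacent edges were identified by infinitely many $f_j$, folding them would contradict the choice of $T$. It follows that $f_j$ is injective on any given axis for large $j$. Thus for each $w$ we have $\ell_j(w)\leq\ell_T(w)$, with equality for large $j$.

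Let $j<j'$ be in the subsequence, and truncate all weights after the first coordinate in which $|S_j|$ and $|S_{j'}|$ differ. From $j'$ on, the truncated weights are smaller than that of $S_j$, which is at most that of $T$. But they are eventually equal to that of $T$, a contradiction.
\end{proof}

We will repeatedly use the following principle. Suppose a cochain complex is a direct sum of graded subspaces indexed by a well-ordered set, and the coboundary never increases the index. Keeping only the part of the coboundary which preserves the index gives the {\em associated graded} complex. If this has no cohomology in some degree, then neither does the original complex. If its cohomology is non-zero and lies in a single degree, the same holds for the original complex. Both statements follow from long exact sequences and transfinite induction.

\subsection{The local complexes}

Let $R$ be a full splitting and let $P$ be a vertex of $R$ with $d$ legs and $m$ factors, all of them finite. The group $B_P$ may be infinite.

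\begin{definition}
A {\em demand} at $P$ is a triple $(x,y,\theta)$, where $x\neq y$ are legs of $P$ and $\theta$ is the weight of some edge of $R$. An ideal edge $\alpha$ at $P$ is {\em ascending} for this demand if it separates $x$ from $y$ and $|\alpha|>\theta$. A set $\cD$ of demands is {\em admissible} if it is non-empty and each leg $x$ which occurs in a demand occurs in one with $\theta\leq|x|$.
\end{definition}

By Lemma~\ref{lem:well} we never have $|\alpha|=\theta$. Let $C(P,\cD)$ be the cochain complex over $\kk$ with one generator, in degree $\#\tau$, for each blowup $\tau$ at $P$ such that
\begin{itemize}
\item every edge of $\tau$ is ascending for some demand in $\cD$, and
\item every vertex of $R\cup\tau$ lying over $P$ is finite.
\end{itemize}
The empty blowup is allowed if $P$ is finite. The coboundary adds one ascending edge in all of the finitely many possible ways, with the usual simplicial signs. We postpone the proof of the next theorem to Section~\ref{sec:local}.

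\begin{theorem}\label{thm:local}
If $\cD$ is admissible, then $C(P,\cD)$ has cohomology only in degree $d+m-3$. Moreover, let $(x,y,\theta)\in\cD$ have the smallest $\theta$. If $|\alpha|>\theta$ for every ideal edge $\alpha$ separating $x$ from $y$, then this cohomology is non-zero.
\end{theorem}

\subsection{Deduction of Theorem~\ref{thm:free}}

The poset of all full splittings is contractible by Lemma~\ref{lem:contract}. Its intervals are Boolean lattices, so its realization is a cube complex, with a cube $[S_0,S]$ of dimension $\#(S-S_0)$ and stabilizer $\Gamma_S$ for each pair $S_0\subseteq S$. We study a row $E_1^{*q}$ of \eqref{eq:ss} for this complex. The coboundary either removes an edge from $S_0$ or adds one to $S$.

\smallskip
{\em Step 1: roses.} A {\em rose} is a full splitting $\rho$ with one vertex, and its $n$ edges are {\em petals}. If $\rho\subseteq S$ then $S-\rho$ is a maximal tree in the graph of $S$, so each petal $e$ has a fundamental cycle. Call $\alpha\in S-\rho$ {\em ascending for $\rho$} if it lies on the fundamental cycle of a petal $e$ with $|\alpha|>|e|$. This depends only on $\rho$ and $\alpha$. By the exchange criterion for minimal spanning trees, $\rho$ is the heaviest rose in $S$ if and only if no edge of $S-\rho$ is ascending.

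Index the cube $[S_0,S]$ by the heaviest rose in $S_0$. The coboundary does not increase this index. The graded piece at $\rho$ consists of the cubes with $\rho\subseteq S_0$ and no ascending edge in $S_0-\rho$. For fixed $S$, the set $S_0-\rho$ is an arbitrary set of non-ascending edges of $S-\rho$. If there is at least one such edge, the cubes with this $S$ form an acyclic complex. Filtering by $\#S$, we see that the cubes for which $S-\rho$ has a non-ascending edge form an acyclic subcomplex of the graded piece. The quotient is
\[Z(\rho)=\bigoplus_S\cH^q(S),\]
where the sum is over those $S\supseteq\rho$ with all edges of $S-\rho$ ascending, and $\cH^q(S)$ lies in degree $\#(S-\rho)$.

\smallskip
{\em Step 2: infinite vertices.} Filter $Z(\rho)$ by the sum of $d_v+2m_v-3$ over the infinite vertices of $S$. The number $d_v+2m_v-3$ is non-negative at every vertex, and blowing up one edge replaces it by two numbers whose sum is one less. So the index drops when we blow up an infinite vertex, and is unchanged when we blow up a finite one. In the associated graded complex only finite vertices are blown up.

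Given $S$, let $V$ be its set of infinite vertices, and let $R\subseteq S$ consist of $\rho$ and the edges incident to $V$. We may regard $V$ as a set of vertices of $R$. Blowing up a finite vertex does not change $(R,V)$, so the graded complex is a direct sum over these pairs. The splittings in the summand for $(R,V)$ are obtained from $R$ by blowing up each vertex $P\notin V$, with ascending edges, into finite vertices. For each such $S$ the group
\[\Gamma_V=\Gamma\cap\prod_{v\in V}M_v\]
has finite index in $\Gamma_S$. So \eqref{eq:res} identifies all the spaces $\cH^q(S)$ in this summand with $H^q(\Gamma_V;\kk\Gamma_V)$, compatibly with the coboundary.

\smallskip
{\em Step 3: the other vertices.} Let $P\notin V$ be a vertex of $R$. If the fundamental cycle of a petal $e$ passes through $P$, using legs $x$ and $y$, we put $(x,y,|e|)$ in a set $\cD_P$. An ideal edge at $P$ is ascending for $\rho$ exactly when it is ascending for some demand in $\cD_P$. Each leg of $P$ belongs either to a petal or to an ascending edge of $R-\rho$, and in both cases it lies on the cycle of a petal of at most the same weight. Hence $\cD_P$ is admissible.

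The summand for $(R,V)$ is therefore
\[H^q(\Gamma_V;\kk\Gamma_V)\otimes\bigotimes_{P\notin V}C(P,\cD_P),\]
shifted up by $\#(R-\rho)$, which is one less than the number of vertices of $R$. By Theorem~\ref{thm:local} and Lemma~\ref{lem:stab} it can have cohomology only in bidegree
\[p=\#V-1+\sum_{P\notin V}(d_P+m_P-2),\qquad q=\nu+\sum_{v\in V}(d_v+m_v-2).\]
By \eqref{eq:euler},
\begin{equation}\label{eq:degree}
p+q=D-1+\#V.
\end{equation}

\smallskip
{\em Step 4: conclusion.} If some $A_i$ is infinite then $V$ is never empty. So $E_2^{pq}=0$ for $p+q<D$, and Lemma~\ref{lem:top} gives part (1) of the theorem.

Now suppose that all $A_i$ are finite. By \eqref{eq:degree}, $E_2^{pq}=0$ for $p+q<D-1$. An infinite vertex has $m_v\geq2$, so the row $q=0$ involves only summands with $V=\emptyset$, and these have cohomology only in degree $D-1$. Let $\rho$ be the lightest of all roses. If an ideal edge $\alpha$ separates the two legs of a petal $e$, then exchanging $e$ for $\alpha$ gives another rose, so $|\alpha|>|e|$. By Theorem~\ref{thm:local} the summand for $(\rho,\emptyset)$ has non-zero cohomology. Hence $E_2^{D-1,0}\neq0$. No later differential enters or leaves this term, so $H^{D-1}(\Gamma;\kk\Gamma)\neq0$. If $k\leq1$ then $V$ is always empty and there is no other cohomology. If $k\geq2$, Lemma~\ref{lem:top} completes the proof. \qed

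\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

We treat first a finite vertex, then a single demand, and finally several demands. Reduced cohomology has coefficients in $\kk$, and the empty complex counts as a sphere of dimension $-1$.

\subsection{Convexity at a finite vertex}

The inequality called the Key Lemma in \cite{BSV} expresses the fact that weights are submodular. We use this in the form of convexity of a piecewise linear extension, an idea due to Lov\'asz \cite{Lo}.

\begin{lemma}\label{lem:convex}
Let $g$ be a convex function on a triangulated cube which is affine on each simplex. Let $X$ be a full subcomplex which is a sphere and contains all vertices with $g<\theta$. Then the subcomplex of $X$ spanned by the vertices with $g\geq\theta$ is either $X$ or acyclic.
\end{lemma}

\begin{proof}
The convex set $\{g<\theta\}$ deformation retracts to the subcomplex spanned by the vertices it contains. This subcomplex of $X$ is therefore empty or contractible. Now apply Alexander duality.
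\end{proof}

Let $v$ be a vertex with finite group $A$, let $\tilde v$ be a lift to the tree, and let $E$ be the set of directions at $\tilde v$. This is a finite free $A$-set whose orbits are the legs. One period of the axis of an element $w$ passes through translates of $\tilde v$ finitely many times. Translating back gives a list of pairs $\{a,b\}\subseteq E$, the {\em turns} of $w$. Elliptic elements have no turns. Blowing up an ideal edge $\alpha$ replaces $\tilde v$ by a finite tree $\Sigma$ with an equivariant attaching map $\psi\colon E\to\Sigma$, and
\begin{equation}\label{eq:turns}
\ell_\alpha(w)=\sum_{\text{turns }\{a,b\}}\operatorname{dist}_\Sigma(\psi(a),\psi(b)).
\end{equation}
Only finitely many weights are compared at $v$, and their order is preserved by a suitable positive linear combination of finitely many coordinates. So in the next two proofs we treat weights as real numbers, given by \eqref{eq:turns} with positive coefficients on a finite list of turns. In both lemmas $\theta$ is the weight of an edge of the splitting.

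The first lemma is a homological form of the base case of the induction in \cite{BSV}.

\begin{lemma}\label{lem:trivial}
Let $A$ be trivial, and let the legs be $x$, $y$ and a set $Y$ of $p$ others. Suppose $|x|,|y|\geq\theta$. Then the simplicial complex of blowups whose edges separate $x$ from $y$ and have weight greater than $\theta$ has reduced cohomology only in degree $p-2$. If all edges separating $x$ from $y$ have weight greater than $\theta$, it is a sphere.
\end{lemma}

\begin{proof}
An edge separating $x$ from $y$ has a side $\{x\}\cup\sigma$ with $\emptyset\neq\sigma\subsetneq Y$, and blowups correspond to chains of such sets. Triangulate $[0,1]^Y$ by chains of subsets of $Y$, so that the proper non-empty subsets span a sphere of dimension $p-2$. For $u\in[0,1]^Y$ define $\psi_u\colon E\to[0,1]$ by $\psi_u(x)=1$, $\psi_u(y)=0$ and $\psi_u(z)=u_z$ for $z\in Y$. Inserting $\psi_u$ in \eqref{eq:turns} gives a convex function of $u$ which is affine on simplices. Its value at a proper non-empty subset is the weight of the corresponding edge, and its values at $\emptyset$ and $Y$ are $|x|$ and $|y|$. Lemma~\ref{lem:convex} applies.
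\end{proof}

The second is close to Schulz's theorem on complements of convex sets in spherical buildings \cite{Sch}. Our building is a join of finite sets, and a direct proof is short.

\begin{lemma}\label{lem:finite}
Let $A$ be non-trivial, let $x$ be a leg with $|x|\geq\theta$, and let $Y$ be any set of $p$ other legs. Consider the ideal edges whose side not containing $A$ consists of $x$ and some legs from $Y$. The simplicial complex of blowups made of such edges of weight greater than $\theta$ has reduced cohomology only in degree $p-1$. This cohomology is non-zero if all such edges have weight greater than $\theta$.
\end{lemma}

\begin{proof}
Fix a lift $\tilde x\in E$ of $x$. A {\em partial section} is a set $\sigma$ of lifts of distinct legs in $Y$. The edges in question correspond to the non-empty partial sections, with $\{\tilde x\}\cup\sigma$ attached to one new vertex of the tree, and blowups correspond to chains. All of these edges together span the barycentric subdivision of a join of $p$ copies of $A$. This proves the last statement, and shows that the dimension is at most $p-1$.

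Choose a set $E_z$ of lifts of each $z\in Y$. Let $\Delta$ be the subcomplex spanned by the partial sections in $\bigcup E_z$ of weight greater than $\theta$, and let $r$ be the number of $z$ with $\#E_z\geq2$. It suffices to prove that $\tilde H^i(\Delta)=0$ for $i<r-1$.

Suppose first that each $E_z$ is empty or has two elements $a_z,b_z$. Identify the partial sections in $\bigcup E_z$ with $\{-1,0,1\}^r$. Their chains triangulate $[-1,1]^r$, and the non-empty ones span the boundary sphere. Let $\Sigma$ be the cone on the set $A$, with edges of length one. For $u\in[-1,1]^r$ define an equivariant map $\psi_u\colon E\to\Sigma$ as follows. Send $\tilde x$ to the tip $1\in A$. Send $a_z$ (if $u_z\geq0$) or $b_z$ (if $u_z\leq0$) to the point at distance $|u_z|$ from the center on the edge leading to this tip. Send the lifts of all remaining legs to the center.

As $u_z$ runs from $-1$ to $1$, the image of each lift of $z$ moves at unit speed along a geodesic of $\Sigma$. Distance in a tree is convex, so inserting $\psi_u$ in \eqref{eq:turns} gives a convex function of $u$. It is affine on each simplex, since there the signs of the $u_z$ and the order of the $|u_z|$ are fixed. Its value is $|x|$ at the origin, and at any other vertex it is the weight of the corresponding edge. By Lemma~\ref{lem:convex}, $\Delta$ is an $(r-1)$-sphere or is acyclic.

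In general we induct on the number of $z$ with $\#E_z\notin\{0,2\}$. Pick such a $z$, write $\Delta_J$ for the complex obtained by replacing $E_z$ with $J$, and let $r'$ count the legs $z'\neq z$ with $\#E_{z'}\geq2$. By induction, $\Delta_\emptyset$ has no reduced cohomology below degree $r'-1$, and for distinct lifts $a,b$ of $z$ the complex $\Delta_{\{a,b\}}$ has none below degree $r'$. The complexes $\Delta_{\{a\}}$ and $\Delta_{\{b\}}$ have union $\Delta_{\{a,b\}}$ and intersection $\Delta_\emptyset$. By Mayer--Vietoris, $\Delta_{\{a\}}$ has no reduced cohomology below degree $r'-1$. This settles the case $\#E_z=1$. If $\#E_z\geq3$, fix $a\in E_z$. Then $\Delta$ is the union of the complexes $\Delta_{\{a,b\}}$ with $b\in E_z-\{a\}$, any two of which meet in $\Delta_{\{a\}}$. By Mayer--Vietoris again, it has no reduced cohomology below degree $r'=r-1$.
\end{proof}

\subsection{One demand}

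\begin{proposition}\label{prop:one}
Theorem~\ref{thm:local} holds when $\cD=\{(x,y,\theta)\}$.
\end{proposition}

\begin{proof}
Admissibility says that $|x|,|y|\geq\theta$. The case $m=0$ is Lemma~\ref{lem:trivial}, so let $m\geq1$. Each generator $\tau$ is a path leading from $x$ to $y$, with the $m$ factors at distinct vertices. Consecutive factors are separated by $m-1$ non-empty subpaths, which we call {\em gaps}. Let $\gamma(\tau)=\{\gamma_1,\dots,\gamma_{m-1}\}$ consist of the lightest edge in each gap. Adding an edge to $\tau$ either leaves $\gamma(\tau)$ unchanged or lowers its total weight. By Lemma~\ref{lem:well} we may pass to the associated graded complex, which is a direct sum over the possible $\gamma$.

Fix $\gamma$. The vertices $v_1,\dots,v_m$ of $R\cup\gamma$ over $P$ each carry one factor. The vertex $v_i$ has a leg $x_i$ towards $x$, a leg $y_i$ towards $y$, and $p_i$ other legs, where $\sum p_i=d-2$. Put $\theta_i=|\gamma_i|$ for $0<i<m$ and $\theta_0=\theta_m=\theta$, so that $|x_i|\geq\theta_{i-1}$ and $|y_i|\geq\theta_i$. Call an ideal edge at $v_i$ separating $x_i$ from $y_i$ a {\em left} or a {\em right} edge according to whether its side not containing the factor contains $x_i$ or $y_i$. The summand for $\gamma$ is $C_1\otimes\dots\otimes C_m$ shifted up by $m-1$, where $C_i$ is spanned by the blowups at $v_i$ made of left edges heavier than $\theta_{i-1}$ and right edges heavier than $\theta_i$. Since $(m-1)+\sum p_i=d+m-3$, we need to show that $C_i$ has cohomology only in degree $p_i$.

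The right edges of a blowup are nested. Filter $C_i$ by the number of legs cut off by the largest one, $\beta$. The piece with no right edge has cohomology only in degree $p_i$, by Lemma~\ref{lem:finite}. Suppose $\beta$ cuts off $y_i$ and $p'\geq1$ other legs. The remaining right edges form a blowup of the new trivial vertex, to which Lemma~\ref{lem:trivial} applies with the legs $y_i$ and $\beta$. The left edges use the other $p_i-p'$ legs, and Lemma~\ref{lem:finite} applies to them. So the piece for $\beta$ has cohomology only in degree $1+(p'-1)+(p_i-p')=p_i$.

Finally, suppose all edges separating $x$ from $y$ are ascending. Then some $\gamma$ exists, and we take the lightest. For $i>1$, a left edge at $v_i$ is heavier than $\gamma_{i-1}$, since otherwise it could replace $\gamma_{i-1}$. Left edges at $v_1$ are heavier than $\theta$ by hypothesis. By Lemma~\ref{lem:finite} each $C_i$ has a graded piece with non-zero cohomology. Hence so does $C(P,\cD)$.
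\end{proof}

\subsection{Several demands}

The following induction is adapted from \cite{BSV}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
List the demands as $(x_i,y_i,\theta_i)$ with $\theta_1\leq\dots\leq\theta_s$. We induct on $s$, and by Proposition~\ref{prop:one} we may assume $s\geq2$. Call an ideal edge {\em new} if it is ascending for the last demand and for no other. A new edge has weight greater than every $\theta_i$, so it does not separate $x_i$ from $y_i$ for any $i<s$. Its {\em inside} is the side which does not contain $x_1$ and $y_1$.

The new edges of a generator $\tau$ lie on the path from $x_s$ to $y_s$. Those with $x_s$ inside are nested, and so are those with $y_s$ inside. Let $\mu(\tau)$ consist of the largest new edge of each kind that occurs, so $\#\mu(\tau)\leq2$. Adding an edge to $\tau$ either leaves $\mu(\tau)$ unchanged or increases the total number of legs and factors inside its edges. This gives a finite filtration, whose associated graded complex is a direct sum over the possible $\mu$.

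In $R\cup\mu$ the vertex $P$ is divided into a vertex $P_0$ containing $x_1$ and $y_1$, and a vertex $P_\alpha$ inside each $\alpha\in\mu$. Each of the first $s-1$ demands has both legs at one of these vertices. Let $\cD_0$ consist of those at $P_0$. Let $\cD_\alpha$ consist of those at $P_\alpha$ together with $(z,\alpha,\theta_s)$, where $z$ is whichever of $x_s,y_s$ lies inside $\alpha$. A generator containing $\mu$ has $\mu(\tau)=\mu$ exactly when it has no new edge at $P_0$. So the summand for $\mu$ is
\[C(P_0,\cD_0)\otimes\bigotimes_{\alpha\in\mu}C(P_\alpha,\cD_\alpha),\]
shifted up by $\#\mu$.

The set $\cD_0$ contains the first demand and not the last, while $\cD_\alpha$ omits the first. So each of these sets is non-empty and has fewer than $s$ elements. They are also admissible. A leg which occurs in one of the first $s-1$ demands has its smallest $\theta$ among those, and keeps that demand. If $z$ occurs in none of them, then $\theta_s\leq|z|$ because $\cD$ is admissible. Finally, $\theta_s<|\alpha|$.

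Blowing up one edge lowers the sum of the numbers $d+m-3$ by one. By induction, every summand therefore has cohomology only in degree $d+m-3$. The summand with $\mu=\emptyset$ is the complex for the first $s-1$ demands, so the statement about non-vanishing also follows by induction.
\end{proof}

\section{Virtually free groups}\label{sec:vfree}

Let $G$ be virtually free. Call a finite subgroup $K\leq G$ {\em exceptional} if $N_G(K)/K$ is a free product of at least two non-trivial finite groups and a non-trivial free group. The trivial subgroup is allowed. Let $\delta(G)$ be the number of conjugacy classes of exceptional subgroups.

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated virtually free group and let $b=\vcd\Out(G)$. Then $\Out(G)$ has range $[b-\delta(G),b]$. In particular $\Out(G)$ is a virtual duality group if and only if $G$ has no exceptional subgroup.
\end{theorem}

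We prove this by splitting off one conjugacy class of edge groups at a time.

\subsection{Splitting over the smallest edge group}

Let $G$ act cocompactly and without inversions on a tree $T$, with finite stabilizers. Assume that $T$ has an edge, and let $K$ be an edge stabilizer of smallest order. Let $\overline T$ be obtained by collapsing all edges whose stabilizer is not conjugate to $K$. Call a subgroup {\em large} if it is not conjugate into $K$, and call a vertex of $\overline T$ large if its stabilizer is. A large subgroup fixes at most one vertex of $\overline T$. The stabilizer of a vertex which is not large is conjugate to $K$.

Let $G_1,\dots,G_s$ be the stabilizers of representatives of the orbits of large vertices. Each $G_j$ is its own normalizer, and acts on a subtree $T_j\subset T$ with large edge stabilizers and fewer orbits of edges than $T$.

Put $N=N_G(K)$ and $W=N/K$. Every edge of the fixed tree $\overline T^K$ has stabilizer exactly $K$, so $W$ acts on this tree cocompactly with trivial edge stabilizers. Let $N_1,\dots,N_r$ be the stabilizers in $N$ of representatives of the $N$-orbits of large vertices of $\overline T^K$. For a suitable choice of representatives,
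\begin{equation}\label{eq:weyl}
W=A_1*\dots*A_r*F_n,\qquad A_i=N_i/K.
\end{equation}
Here some of the $A_i$ may be trivial.

\begin{lemma}\label{lem:delta}
The subgroup $K$ is exceptional if and only if in \eqref{eq:weyl} all $A_i$ are finite, at least two are non-trivial, and $n\geq1$. The number $\delta(G)-\sum_j\delta(G_j)$ is $1$ if $K$ is exceptional and $0$ otherwise.
\end{lemma}

\begin{proof}
Suppose a group acts on a tree with finite vertex stabilizers and non-trivial edge stabilizers. Then it has a fixed point in every tree with trivial edge stabilizers. This is clear if the group is finite. Otherwise each vertex stabilizer has a unique fixed point, and adjacent vertex stabilizers have the same one.

This applies to each $A_i$, acting on the $K$-fixed part of the corresponding translate of some $T_j$. So after omitting trivial factors, \eqref{eq:weyl} is the Grushko decomposition of $W$, and the first statement follows from its uniqueness.

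The same observation shows that an exceptional subgroup of $G$ is an edge stabilizer of $T$, and an exceptional subgroup of $G_j$ is an edge stabilizer of $T_j$. So the former are large or conjugate to $K$, and the latter are large. A large finite subgroup fixes a unique vertex of $\overline T$. Hence the conjugacy classes of large finite subgroups of $G$ correspond bijectively to those of the various $G_j$, with the same normalizers.
\end{proof}

Let $O=\Out(G;\{G_j\}^t)$ be the group of outer automorphisms which restrict to a conjugation on each $G_j$.

\begin{lemma}\label{lem:restrict}
A subgroup of finite index in $\Out(G)$ maps to $\prod_j\Out(G_j)$ with kernel $O$ and with image of finite index.
\end{lemma}

\begin{proof}
Consider the equivalence relation on large finite subgroups generated by inclusion. Equivalent subgroups fix the same vertex of $\overline T$. Conversely, all large finite subgroups of $G_j$ are equivalent, since the edge stabilizers of $T_j$ are large. So the conjugates of the $G_j$ are the stabilizers of the equivalence classes. They are therefore permuted by the automorphisms which preserve the conjugacy class of $K$, and these automorphisms have finite index because $G$ has finitely many conjugacy classes of finite subgroups.

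Thus the subgroup of $\Out(G)$ preserving the conjugacy class of each $G_j$ has finite index. Since $G_j$ is its own normalizer, restriction to $\Out(G_j)$ is well defined, and the common kernel is $O$. The automorphisms of $G_j$ which agree with an inner automorphism on each finite subgroup have finite index in $\Aut(G_j)$. Each of them extends over the graph of groups $\overline T/G$ by the identity on the other vertex groups.
\end{proof}

\subsection{Identifying the kernel}

To compare $O$ with $\Out(W;\cA^t)$ we keep track of conjugating elements. Let $H$ be a group with subgroups $H_1,\dots,H_r$, where $r\geq1$. Form a connected groupoid with $r$ objects and vertex group $H$, and place $H_i$ at the $i$th object. Let $\Fr(H;H_1,\dots,H_r)$ be the group of its automorphisms which fix the objects and fix each $H_i$ pointwise. It depends only on the conjugacy classes of the $H_i$. Its elements can be written as tuples $(\varphi,g_1,\dots,g_r)$, where $\varphi\in\Aut(H)$ restricts to conjugation by $g_i\in H$ on $H_i$, and $g_1=1$. There is an exact sequence
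\begin{equation}\label{eq:frame}
1\to\Big(\prod_i C_H(H_i)\Big)\Big/Z(H)\to\Fr(H;H_1,\dots,H_r)\to\Out(H;\{H_i\}^t)\to1.
\end{equation}

\begin{proposition}\label{prop:kernel}
If $K$ is exceptional then $O$ has range $[a-1,a]$ for some $a$. Otherwise $O$ is pure.
\end{proposition}

\begin{proof}
The corresponding statement for $\Out(W;\cA^t)$ follows from Theorem~\ref{thm:free} and Lemma~\ref{lem:delta}; in the degenerate cases not covered by the theorem this group is finite. By Lemma~\ref{lem:ext}(2) it suffices to connect $O$ to $\Out(W;\cA^t)$ by homomorphisms with pure kernel and image of finite index. Assume first that $s\geq1$, so that $r\geq1$. We will use
\[O\leftarrow\Fr(G;G_1,\dots,G_s)\cong\Fr(N;N_1,\dots,N_r)\to\Fr(W;A_1,\dots,A_r)\to\Out(W;\cA^t).\]

The outer two maps are given by \eqref{eq:frame}. The centralizers which occur are $Z(G_j)$, $Z(A_i)$ and $W$. These and the centers of $G$ and $W$ are virtually free, so both kernels are pure by Lemma~\ref{lem:ext}.

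For the isomorphism we use a tree of cylinders \cite{GL3}. The fixed trees of the conjugates of $K$ cover $\overline T$, and two of them meet in at most one vertex, which is large. So joining each conjugate of $K$ to the large vertices it fixes gives a $G$-tree. The quotient graph of groups has a vertex $c$ with group $N$, vertices with groups $G_1,\dots,G_s$, and edges $e_1,\dots,e_r$ with groups $N_1,\dots,N_r$ joining these vertices to $c$. We may identify $\Fr(G;G_1,\dots,G_s)$ with the group of automorphisms $\psi$ of its fundamental groupoid which fix the objects, fix each $G_j$ pointwise, and fix $e_1$.

At the object $c$, such a $\psi$ fixes $N_1\supseteq K$ pointwise, so it preserves $N$. Write $\psi(e_i)=g_ie_i$. Then $\psi$ is conjugation by $g_i$ on $N_i$. In particular $g_i$ centralizes $K$, so it lies in $N$, and $(\psi|_N,g_1,\dots,g_r)$ is an element of $\Fr(N;N_1,\dots,N_r)$. Conversely, every such tuple defines an automorphism $\psi$, by the presentation of the groupoid.

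The remaining map is reduction modulo $K$. Its kernel is finite because $K$ is finite and $N$ is finitely generated. Let $\kappa\colon W\to\Out(K)$ be given by conjugation. There are finitely many functors from the groupoid of $W$ to $\Out(K)$, so the tuples $(\bar\varphi,\bar g_1,\dots,\bar g_r)$ with $\kappa\bar\varphi=\kappa$ and all $\kappa(\bar g_i)=1$ form a subgroup of finite index. We claim that these tuples lift. By \eqref{eq:weyl}, $N$ is the amalgam of the $N_i$ over $K$, with stable letters $t_1,\dots,t_n$ normalizing $K$. Lift each $\bar g_i$ to an element $g_i$ centralizing $K$, with $g_1=1$. Let $\varphi$ be conjugation by $g_i$ on $N_i$, and let $\varphi(t_l)$ be a lift of $\bar\varphi(t_lK)$ which acts on $K$ as $t_l$ does. This defines an endomorphism of $N$ which is the identity on $K$ and induces $\bar\varphi$, so it is an automorphism.

If $s=0$, then $K$ is the unique maximal finite subgroup of $G$, the group $W$ is free, and $O=\Out(G)$. The argument of the last paragraph shows that $\Out(G)\to\Out(W)$ has finite kernel and image of finite index.
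\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Say that a group is {\em $\delta$-layered} if it has a finite subnormal series in which exactly $\delta$ quotients have a range of the form $[a-1,a]$, and the others are pure. This property passes to subgroups and overgroups of finite index, and the numbers $\delta$ add in extensions. By Lemma~\ref{lem:ext}(1), applied from the bottom of the series upwards, a $\delta$-layered group has range $[b-\delta,b]$ for some $b$.

We show that $\Out(G)$ is $\delta(G)$-layered by induction on the number of orbits of edges of $T$. If there are none then $G$ is finite. Otherwise each $\Out(G_j)$ is $\delta(G_j)$-layered, and the claim follows from Lemma~\ref{lem:delta}, Lemma~\ref{lem:restrict} and Proposition~\ref{prop:kernel}. Since $\Out(G)$ is virtually of type $FP$ \cite{Mc,KV}, Lemma~\ref{lem:duality} identifies $b$ and gives the statement about duality. \qed

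\section{Centralizers and examples}

Every value of $\delta$ occurs. In the free product of $\delta$ copies of $\Z/3\times(\Z/2*\Z/2*\Z)$ the exceptional subgroups are those of order three, and they form $\delta$ conjugacy classes. Theorem~\ref{thm:main} also settles the duality question for two related families.

\begin{corollary}
If $G$ is virtually free, then $\Aut(G)$ is a virtual duality group if and only if $\delta(G)=0$. If $Q\leq\Out(F_m)$ is finite, $m\geq2$, and $G$ is its preimage in $\Aut(F_m)$, then the centralizer of $Q$ in $\Out(F_m)$ is a virtual duality group if and only if $\delta(G)=0$.
\end{corollary}

\begin{proof}
The kernel of $\Aut(G)\to\Out(G)$ is virtually free, and $\Aut(G)$ is virtually of type $FP$ \cite{Mc,KV}. So the first statement follows from Theorem~\ref{thm:main} and Lemmas~\ref{lem:ext} and~\ref{lem:duality}. For the second, the automorphisms of $G$ which preserve $F_m$ and induce the identity on $Q$ have finite index in $\Aut(G)$. Since $F_m$ has trivial center, restriction identifies them with the preimage in $\Aut(F_m)$ of the centralizer of $Q$. The same two lemmas apply.
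\end{proof}

For example, let $Q$ be generated by the involution which inverts $k-1$ elements of a basis and exchanges the remaining $2n$ in pairs. Then $G$ is the free product of $F_n$ and $k$ groups of order two, so the centralizer is a virtual duality group exactly when $k=1$ or $n=0$. The case $n=0$ is the hyperelliptic involution.

Our arguments are homological. They do not decide whether the vanishing in Theorem~\ref{thm:main} comes from the corresponding connectivity at infinity, as it does for $\Out(F_n)$.

\end{document}
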